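\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\title{A large deviations principle for the exit shape of\\ stochastic reaction-diffusion equations}
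\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a reaction-diffusion system on an interval, driven by small multiplicative space-time white noise, leaves the full domain of attraction of a stable equilibrium. Salins and Spiliopoulos gave upper and lower large deviations bounds for the exit shape with two different rate functions. We prove a large deviations principle, with one explicit rate function, and we assume no regularity of the boundary. The result holds for every dissipative scalar equation with an analytic nonlinearity, including the Allen--Cahn equation. It also holds for smooth non-gradient systems whose limit classes on the boundary are finitely many hyperbolic saddles and limit cycles. The proof combines an exact finite dimensional description of the domain of attraction with a sharp Gaussian bound for the intrinsic distance travelled by an It\^o process inside an arbitrary open set.
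\end{abstract}

\section{Introduction}

We consider the following system for $X=(u_1,\dots,u_d)$ on $[0,L]$:
\begin{equation}\label{eq:spde}
\partial_tu_i=\partial_\xi(c_i\,\partial_\xi u_i)+f_i(X)+\sqrt\e\sum_{j=1}^d g_{ij}(X)\,\partial_tw_j,
\qquad u_i(t,0)=u_i(t,L)=0 .
\end{equation}
The $\partial_tw_j$ are independent space-time white noises, and the state space is $E=C_0([0,L]:\R^d)$ with the supremum norm. Let $\Phi_t$ be the semiflow for $\e=0$, let $x_*$ be an asymptotically stable equilibrium, and put
\[
D=\{x\in E:\Phi_tx\to x_*\},\qquad \tau=\inf\{t\ge0:X(t)\notin D\}.
\]
The random function $X(\tau)\in\partial D$ is the exit shape. The boundary $\partial D$ is invariant under $\Phi_t$, and it need not be a manifold.

Salins and Spiliopoulos \cite{SS} determined the exponential growth rate of $\tau$ and gave large deviations bounds for $X(\tau)$. Their lower bound uses a quasipotential $\tilde V_D$ built from paths that stay inside $D$. Their upper bound uses a smaller quasipotential $\hat V_D$, whose paths may leave $D$ near the limit sets on $\partial D$. They reach a large deviations principle only under an additional inequality between values of $\tilde V_D$ \cite[Assumption 8.1]{SS}. They expect this inequality to require boundary regularity, and they leave it open even for the Allen--Cahn equation.

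In this paper we close the gap between the two bounds, without using that inequality or any regularity of $\partial D$. For each initial condition $x\in D$ we prove that $X(\tau)$ satisfies a large deviations principle with rate function
\begin{equation}\label{eq:J}
J_x(y)=\min\big\{\tilde V_D(x,y),\ \tilde V_D(x_*,y)-V(x_*,\partial D)\big\},
\end{equation}
where $V$ is the unconstrained quasipotential. For $x=x_*$ this is the lower bound rate function of \cite{SS}. The result covers the following two classes (Theorems \ref{thm:main} and \ref{thm:examples}).
\begin{itemize}
\item Scalar equations with real analytic $f$. Nothing is assumed about $D$ or the dynamics, except that $D\neq E$. Equilibria may be degenerate.
\item Systems with $f\in C^4$ for which $D$ is the interior of its closure and the limit classes on $\partial D$ are finitely many hyperbolic equilibria and periodic orbits. No gradient structure or transversality is assumed.
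\end{itemize}
The separatrix hypothesis \cite[Assumption 4.3]{SS} is not needed. On the other hand, \cite{SS} allows locally Lipschitz $f$ and arbitrary limit classes, and we do not prove a large deviations principle in that generality.

The finite dimensional exit problem goes back to Freidlin and Wentzell \cite{FW}. Day \cite{Day} treated smooth characteristic boundaries by means of a reflected process, and Pardoux and Samegni-Kepgnou \cite{PS} adapted his method to Poisson noise. For gradient equations with additive noise, transition probabilities and times are studied in \cite{FJ,BG}. More recently, Gasteratos, Salins and Spiliopoulos \cite{GSS} obtained exit shape bounds for damped wave equations in uniformly attracting domains. Those bounds also do not match, because one involves paths in $D$ and the other paths in $\bar D$. The work \cite{BGL} on the Landau--Lifshitz--Gilbert equation concerns domains strictly inside a basin. We know of no earlier matching bounds for the full domain of attraction of \eqref{eq:spde}.

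The difficulty lies in the upper bound. The sample path large deviations principle \cite{CR,BDS} shows that a trajectory in $D$ is close to a controlled path. It does not show that this path can be taken inside $D$, and nearby points of $D$ may be far apart within $D$. We overcome this in three steps.

First, $D$ is a union of strong stable leaves. On bounded sets it is therefore the preimage of an open set $U\subset\R^n$ under a $C^2$ map. The construction is the Lyapunov--Perron method for invariant foliations \cite{CLL}.

Second, we bound the intrinsic distance in $U$ that the image process can travel. For Brownian motion, sharp bounds of this kind follow from the method of Davies \cite{Davies}, which relies on symmetry. Our process is neither symmetric nor Markov. We use instead the potential behind Hall's projection lemma (see \cite{Oks}) and the entropy and current velocity calculus of F\"ollmer \cite{Fol}.

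Third, each time step costs a constant factor in this bound, while the process may linger near $\partial D$ for a very long time. We remove the accumulated loss by erasing loops, in the spirit of \cite[Chapter 6]{FW} but at a scale close to $\sqrt\e$.

Sections \ref{S:assum} and \ref{S:mild} contain the assumptions and the facts we take from \cite{SS}. The results are stated in Section \ref{S:main}. The three steps above occupy Sections \ref{S:red}, \ref{S:gauss} and \ref{S:key}. Theorems \ref{thm:main} and \ref{thm:examples} are proved in Sections \ref{S:proof} and \ref{S:examples}, and the foliation is constructed in the appendix. References to \cite{SS} follow the numbering of its arXiv version.

\section{Assumptions and notation}\label{S:assum}

Let $H=L^2([0,L]:\R^d)$. As in \cite[Section 2]{SS}, the operator is taken in divergence form, with positive coefficients $c_i\in C^1([0,L])$. Its Dirichlet realization $A$ is self-adjoint and generates a semigroup $S(t)$. It has an orthonormal eigenbasis $A\mathbf e_k=-\alpha_k\mathbf e_k$, with $\alpha_k$ nondecreasing and $\alpha_k\asymp k^2$. The space $H^\beta$ has norm $|h|_\beta^2=\sum_k\alpha_k^\beta\langle h,\mathbf e_k\rangle^2$, and it embeds in $E$ for $\beta>1/2$. We write $B(x,r)$ for open balls of $E$ and $B_R=B(0,R)$. Distances between functions are measured in $E$ unless we say otherwise.

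The next two assumptions hold throughout. Apart from the smoothness of $f$, they are those of \cite{SS}.

\begin{assumption}\label{as:f}
The function $f$ is of class $C^4$. There are $\rho_*,c,C>0$ such that $|f(x)|\le C(1+|x|^{1+\rho_*})$ and
\[
(f(x+h)-f(x))\cdot h/|h|\le-c|h|^{1+\rho_*}+C(1+|x|^{1+\rho_*}).
\]
\end{assumption}

\begin{assumption}\label{as:g}
The matrix function $g$ is Lipschitz, and $\kappa_0|h|\le|g(x)h|\le\kappa_1|h|$ with $\kappa_0>0$.
\end{assumption}

We set $F(x)=f\circ x$ and $G(x)h=(g\circ x)h$. We write $\Pro_x$ for the law of the solution started at $x$, and $\mathcal F_t$ for the filtration of $w$. The constants $c,C>0$ may change from line to line and never depend on $\e$.

\section{The mild solution and controlled paths}\label{S:mild}

For $u\in L^2([0,T]:H)$ let $X^u_x$ be the mild solution of
\[
\dot\varphi=A\varphi+F(\varphi)+G(\varphi)u,\qquad\varphi(0)=x.
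\]
The action of this controlled path is $I(\varphi)=\frac12\int_0^T|u|_H^2\,dt$. The quasipotential $V(x,y)$ is the infimum of the action over paths from $x$ to $y$ of any duration. We use the following facts from \cite{SS}, several of which originate in \cite{CR,BDS}.

\begin{itemize}
\item[(F1)] (Theorem 5.1, Corollary 3.4.) We have
\[
|X^u_x(t)|_E\le C\big(1+\min\{|x|_E,t^{-1/\rho_*}\}+|u|_{L^2}\big).
\]
For every $M$ there is $R$ such that $\sup_x\Pro_x(X(1)\notin B_R)\le e^{-M/\e}$ for small $\e$.
\item[(F2)] (Theorem 3.3.) For adapted continuous $E$-valued $Z$,
\[
\Pro\Big(\sup_{t\le2}\Big|\int_0^tS(t-s)G(Z(s))\,dw\Big|_E\ge l\Big)\le Ce^{-cl^2}.
\]
\item[(F3)] (Theorem 4.1.) Fix $R,T,\delta,s,\gamma>0$. For small $\e$ and all $x\in B_R$, the following hold in $C([0,T]:E)$. If $\varphi$ starts at $x$ and $I(\varphi)\le s$, then $X$ is within $\delta$ of $\varphi$ with probability at least $e^{-(I(\varphi)+\gamma)/\e}$. The probability that $X$ is within $\delta$ of no such path is at most $e^{-(s-\gamma)/\e}$.
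\item[(F4)] (Theorems 5.2, 5.3.) The map $(x,u)\mapsto X_x^u$ is sequentially continuous when $u$ carries the weak topology. For $t>0$, the points $X^u_x(t)$ with $x$ and $u$ bounded form a precompact set.
\item[(F5)] (Theorems 5.9, 5.10, Lemma 5.12.) The function $V$ is lower semicontinuous on $E\times E$, the sets $\{V(x,\cdot)\le s\}$ are compact, and $V(x,y)<\infty$ for $y\in H^1$.
\item[(F6)] (Theorem 5.6, Lemma 5.5 and its proof.) The set $D$ is open, $V(x,\partial D)>0$ for $x\in D$, and $V(x_*,z)>0$ for $z\ne x_*$.
\end{itemize}

By Gronwall's inequality, $X_x^u$ is Lipschitz in $x$, uniformly for bounded $x$, $u$ and $T$. The sets $D$, $E\setminus D$ and $\partial D$ are forward invariant. The next lemma is a quantitative form of the controllability result \cite[Theorem 5.7]{SS}.

\begin{lemma}\label{lem:merge}
For every $R$ there are $C,\Lambda,c>0$ such that the following hold for $z,z'\in B_R$ and $t_1\in(0,2]$.
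\begin{itemize}
\item[(a)] There is a path $\varphi$ from $z$ to $\Phi_{t_1}z'$ with $|\varphi(t)-\Phi_tz'|_E\le C|z-z'|_E$ on $[0,t_1]$ and $I(\varphi)\le C|z-z'|_E^2/t_1$.
\item[(b)] If $t_1\ge1$, $|z-z'|_E\le2\Lambda\sqrt\e$ and $\e$ is small, then $\Pro_z(|X(t_1)-\Phi_{t_1}z'|_E\le\Lambda\sqrt\e)\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $\varphi(t)=\Phi_tz'+(1-t/t_1)S(t)(z-z')$ solves $\dot\varphi=A\varphi+F(\varphi)+h$ with $|h(t)|_H\le C|z-z'|_E/t_1$. This gives (a).

For (b), change the measure so that the noise acquires the drift $\e^{-1/2}G(X)^{-1}h$. Under the new measure, $X$ solves the equation of $\varphi$ with the stochastic term added. By (F2) and Gronwall's inequality, $\sup|X-\varphi|_E\le\Lambda\sqrt\e$ with probability at least $1/2$ if $\Lambda$ is large. The density has second moment at most $e^{C\Lambda^2}$, so the Cauchy--Schwarz inequality gives (b).
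\end{proof}

\section{Quasipotentials and the main results}\label{S:main}

For $x,z\in D$ let $V_D(x,z)$ be the infimum of the action over paths from $x$ to $z$ that stay in $D$. For $y\in\partial D$ put
\begin{equation}\label{eq:Vtilde}
\tilde V_D(x,y)=\lim_{\delta\to0}\ \inf\{V_D(x,z):z\in D\cap B(y,\delta)\}.
\end{equation}
This agrees with the quasipotential of the same name in \cite{SS}, where paths are confined to $D\cup B(y,\delta)$ and then $\delta\to0$. One inequality follows by stopping a path near $y$, and the other is \cite[Theorem 5.19]{SS}. We only use \eqref{eq:Vtilde}.

The function $\tilde V_D(x,\cdot)$ is lower semicontinuous and dominates $V(x,\cdot)$, so its level sets are compact. Stopping paths when they first reach $\partial D$ shows that
\[
V_0:=V(x_*,\partial D)=\inf_{y\in\partial D}\tilde V_D(x_*,y).
\]
If $D\neq E$, then $V_0<\infty$ by (F5), because $\Phi_1y\in\partial D\cap H^1$ for $y\in\partial D$.

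Our first hypothesis on $D$ is \cite[Assumption 4.2]{SS}.

\begin{assumption}\label{as:ext}
$D\neq E$, and every point of $\partial D$ is a limit of points outside $\bar D$.
\end{assumption}

The second hypothesis concerns only the unperturbed dynamics. Part (a) says that approximate orbits linger only near a small set. Part (b) says that small jumps bring the system back to $x_*$ reasonably fast.

\begin{assumption}\label{as:thin}
There are $\nu_1,\nu_2>0$ with $\nu_1+\nu_2<2$ and the following property. For all $R,\rho>0$ and $\Delta\in(0,1]$ there exist $\Sigma\subset E$ and $C$ such that, for all $r\in(0,1]$:
\begin{itemize}
\item[(a)] $\Sigma$ is covered by $Cr^{-\nu_1}$ balls of radius $r$, and every finite sequence $x_0,\dots,x_m$ in $(D\cap B_R)\setminus B(x_*,\rho)$ satisfies
\[
\sum_{j\le m}\dist(x_j,\Sigma)^2\le C\Big(1+\sum_{j<m}|x_{j+1}-\Phi_\Delta x_j|_E^2\Big).
\]
\item[(b)] For every $x_0\in D\cap B_R$ there are $m\le Cr^{-\nu_2}$, points $x_1,\dots,x_m$ and times $t_j\in[1,2]$ with $|x_{j+1}-\Phi_{t_j}x_j|_E\le r$ and $x_m\in B(x_*,\rho)$.
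\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:f}, \ref{as:g}, \ref{as:ext} and \ref{as:thin} hold, and let $x\in D$. The function $J_x$ in \eqref{eq:J} has compact level sets. For every Borel set $Z\subset\partial D$, with interior $Z^\circ$ relative to $\partial D$,
\[
-\inf_{Z^\circ}J_x\le\liminf_{\e\to0}\e\log\Pro_x(X(\tau)\in Z)\le\limsup_{\e\to0}\e\log\Pro_x(X(\tau)\in Z)\le-\inf_{\bar Z}J_x .
\]
Moreover, $\e\log\E_x\tau\to V_0$.
\end{theorem}

As in \cite{FW,SS}, we call $y$ and $z$ equivalent if $V(y,z)=V(z,y)=0$.

\begin{theorem}\label{thm:examples}
Let Assumptions \ref{as:f} and \ref{as:g} hold, and let $D\ne E$.
\begin{itemize}
\item[(i)] If $d=1$ and $f$ is real analytic, then Assumptions \ref{as:ext} and \ref{as:thin} hold.
\item[(ii)] Suppose that all $\omega$-limit points of orbits in $\partial D$ lie in finitely many equivalence classes $K_1,\dots,K_N$, each of which is a hyperbolic equilibrium or a hyperbolic periodic orbit. Then Assumption \ref{as:thin} holds.
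\end{itemize}
\end{theorem}

\begin{corollary}
Consider the Allen--Cahn equation $\partial_tu=\partial_\xi^2u+u-u^3+\sqrt\e g(u)\partial_tw$ with any $L>\pi$ and any $g$ satisfying Assumption \ref{as:g}. The exit shape from the domain of attraction of either stable equilibrium satisfies a large deviations principle with rate function \eqref{eq:J}.
\end{corollary}

\begin{remark}
The first term in \eqref{eq:J} accounts for exits that occur before the process has come near $x_*$, and it cannot be omitted. By the proof of Lemma \ref{lem:tube}, a process started close enough to any given $y\in\partial D$ exits near $y$ at an arbitrarily small exponential cost. The set $\partial D$ separates $E$, so it is not compact. Hence no upper bound with an $x$-independent rate function having compact level sets can hold for all $x\in D$. In particular, the upper bound in \cite[Theorem 4.9]{SS}, stated there for all $x\in D$, needs such a term. We do not use that theorem or the transition estimates in its proof.
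\end{remark}

\section{A finite dimensional description of the domain of attraction}\label{S:red}

Fix $R>|x_*|_E$. Multiply $f$ by a smooth cutoff that equals one on a ball containing all values of all orbits started in $B_R$. Let $\hat D\subset H$ be the domain of attraction of $x_*$ for the modified equation, so that $\hat D\cap B_R=D\cap B_R$. Let $P=P_n$ be the projection onto $\mathbf e_1,\dots,\mathbf e_n$, and let $Q=1-P$. We identify $PH$ with $\R^n$ and put $U=\hat D\cap PH$, which is open in $PH$.

\begin{proposition}\label{prop:red}
Let $\theta\in(0,1/2)$. For infinitely many $n$ there are $t_0\in(0,1]$, a constant $C$, and $C^2$ maps $p_t:E\to PH$, $t\in[0,t_0]$, with the following properties for $z,z'\in B_R$ and $t,t'\in[0,t_0]$.
\begin{itemize}
\item[(i)] $p_t(z)=p_0(\Phi_tz)$, and $z\in D$ if and only if $p_t(z)\in U$. If $p_0(z)=p_0(z')$, then $p_t(z)=p_t(z')$.
\item[(ii)] $|p_t(z)-z|_H\le4|Qz|_H+\theta$ and $|Dp_t(z)-P|_{H\to H}\le\theta$.
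\item[(iii)] The operators $\sigma_t(z)=Dp_t(z)G(z):H\to PH$ satisfy
\[
|\sigma_t(z)-\sigma_{t'}(z')|\le C\big(|t-t'|^{1/4}+|z-z'|_E\big).
\]
\item[(iv)] Let $\Delta\le t_0$. For $t\le\Delta$, and as long as $X$, respectively $\varphi=X_z^u$, stays in $B_R$,
\begin{align*}
d\,p_{\Delta-t}(X(t))&=\e b_t\,dt+\sqrt\e\,\sigma_{\Delta-t}(X(t))\,dw,\qquad|b_t|\le C,\\
\tfrac d{dt}p_{\Delta-t}(\varphi(t))&=\sigma_{\Delta-t}(\varphi(t))u(t).
\end{align*}
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{App}. By (ii), the singular values of $\sigma_t(z)$ lie in $[\kappa_0/2,2\kappa_1]$. The following consequence replaces the separatrix hypothesis of \cite{SS}.

\begin{lemma}\label{lem:ext}
If $z\notin\bar D$, then $\Phi_tz\notin\bar D$ for all $t\geq0$. If $d=1$ and $D\ne E$, then Assumption \ref{as:ext} holds.
\end{lemma}

\begin{proof}
By (ii) and the inverse function theorem, $p_t$ is a continuous open map on $B_R$. So by (i), a point $z\in B_R$ lies in $\bar D$ if and only if $p_t(z)\in\bar U$. Take $R$ so large that $B_R$ contains the orbit of $z$. The identity $p_t(z)=p_0(\Phi_tz)$ gives the first claim for $t\le t_0$, and iteration gives it for all $t$.

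Let $d=1$, and let $y\in B_R$ be an interior point of $\bar D$. Then $p_0(y)$ is an interior point of $\bar U$. We may take $\mathbf e_1>0$, and then $|\mathbf e_k|\le C_k\mathbf e_1$ by Hopf's lemma. So the cone of nonnegative functions has nonempty interior in $PH$. Hence there are $y_\pm\in U$ with $y_-\le p_0(y)\le y_+$ pointwise. The comparison principle gives $p_0(y)\in U$, so $y\in D$.
\end{proof}

\section{The intrinsic distance travelled by an It\^o process}\label{S:gauss}

For an open set $U\subset\R^n$, let $\ell_U(y,y')\in[0,\infty]$ be the infimum of the lengths of polygonal curves in $U$ from $y$ to $y'$. The constants in the next result do not depend on $U$.

\begin{theorem}\label{thm:gauss}
Let $n\ge3$ and $\theta\in(0,1)$. There are $\eta,c,C>0$, depending only on $n$ and $\theta$, with the following property. For every open $U\subset\R^n$ and $h\in(0,1]$ there is an open set $O_h\subset U$ such that
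\begin{equation}\label{eq:vis}
\ell_U(y,y')\le(1+\theta)|y-y'|\qquad\text{if }y,y'\in O_h\text{ and }|y-y'|\le h .
\end{equation}
Let $dY=b_t\,dt+\sigma_t\,dw$ be an $\R^n$-valued It\^o process with $Y_0$ deterministic. Let $\cA$ be the event that $Y_t\in U$ for all $t\le1$ and that $|b_t|\le1$, $|\sigma_t\sigma_t^*-I|\le\eta$ for almost all $t\le1$. Then, for $l>0$,
\begin{itemize}
\item[(a)] $\Pro(\cA,\ \ell_U(Y_0,Y_1)\ge l)\le Ce^{-(1-\theta)l^2/2}$;
\item[(b)] $\Pro(\cA,\ \sup_{t\le1}\ell_U(Y_0,Y_t)\ge l)\le Ce^{-cl^2}$;
\item[(c)] $\Pro(\cA,\ Y_t\notin O_h\text{ for all }t\le1)\le Ce^{-c/h^2}$.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to prove (a) with an absolute multiple of $\theta$ in place of $\theta$. We take $\eta\le\min\{\theta,1/(4n+1)\}$. The constants $C$ below do not depend on $\eta$ or $h$.

\emph{Step 1: the sets $O_h$.} For $y\in U$, call a unit vector $\omega$ blocked if the segment $[y,y+h\omega]$ meets $U^c$. Let $O_h$ be the set of $y$ whose blocked directions have normalized surface measure less than $\kappa:=\frac13(\theta/2)^n$. This measure is upper semicontinuous in $y$, so $O_h$ is open. The sets $O_h$ increase as $h$ decreases, and $O_h$ contains every point at distance more than $h$ from $U^c$.

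Let $y,y'$ be as in \eqref{eq:vis}. Consider the ball of radius $\theta|y-y'|/2$ about their midpoint. The points of this ball hidden from $y$ or from $y'$ make up at most two thirds of its volume. So some point of it is joined to both by segments in $U$, which proves \eqref{eq:vis}.

\emph{Step 2: conditioning.} Let $\cA'\subset\cA$ be an event in $\mathcal F_1$ of positive probability, and let $\Q=\Pro(\cdot\,|\cA')$. By Girsanov's theorem under finite entropy \cite{Fol,Leo}, there is an adapted $u$ with $\frac12\E_\Q\int_0^1|u|_H^2\,dt\le-\log\Pro(\cA')$ such that $\tilde w=w-\int u\,dt$ is a Wiener process under $\Q$. Thus $dY=v\,dt+\sigma\,d\tilde w$, and $\cH:=\E_\Q\int_0^1|v|^2dt$ satisfies
\begin{equation}\label{eq:H}
\sqrt\cH\le1+\sqrt{-2(1+\eta)\log\Pro(\cA')} .
\end{equation}
Under $\Q$ the path never leaves $U$. Until Step 7 all expectations are taken under $\Q$. We write $a=\sigma\sigma^*$ and replace $U$ by the component of $Y_0$.

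\emph{Step 3: counting excursions.} Set $T_0'=0$. Let $T_i$ be the first time $t\ge T_{i-1}'$ with $Y_t\notin O_h$. Let $T_i'$ be the first later time with $|Y_t-Y_{T_i}|=3h$, or $1$ if that comes first. We call the intervals $[T_i,T_i']$ with $T_i<1$ the $h$-excursions. Let $N_h$ be their number and $\mathcal I_h$ their union. We claim that
\begin{equation}\label{eq:count}
\E N_h\le C(1+\cH),\qquad\E|\mathcal I_h|\le Ch^2(1+\cH).
\end{equation}

Condition on $\mathcal F_{T_i}$ and put $y=Y_{T_i}$. Choose a blocked direction uniformly at random, and let $\mathsf m$ be the law of the first point of $U^c$ in that direction. Define
\[
\mathcal R(\zeta)=\int\Big(\frac{|z-y|}{|z-\zeta|}\Big)^{q}\,\mathsf m(dz),\qquad q=n-\tfrac32 .
\]
Then $\mathcal R$ is smooth on $U$, $\mathcal R(y)=1$, and $\mathcal R\le1/2$ where $|\zeta-y|=3h$. If $\vartheta$ is the angle between $z-y$ and $\zeta-y$, then $|z-\zeta|\ge|z-y|\sin\vartheta$. Hence
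\[
\mathcal R\le C\kappa^{-1}\int_0^\pi(\sin\vartheta)^{n-2-q}\,d\vartheta\le C .
\]
Also $a:D^2\mathcal R\ge0$, because $(q+2)(1-\eta)\ge n(1+\eta)$. By It\^o's formula, the drift of $\mathcal R(Y)^2$ is at least
\[
\tfrac12|\nabla\mathcal R|^2-2\mathcal R|\nabla\mathcal R||v|\ge-2\mathcal R^2|v|^2 .
\]
We may localize, since the path stays in $U$ and $\mathcal R$ is bounded. We obtain
\[
1\le\frac14+C\,\E\Big[\mathbf 1_{\{T_i'=1\}}+\int_{T_i}^{T_i'}|v|^2dt\ \Big|\ \mathcal F_{T_i}\Big]\quad\text{on }\{T_i<1\}.
\]
At most one excursion ends at time $1$, so summation gives the first bound in \eqref{eq:count}. During an excursion, the drift of $|Y-y|^2$ is at least $n(1-\eta)-6h|v|\ge1-9h^2|v|^2$. Thus $\E|\mathcal I_h|\le9h^2(\E N_h+\cH)$, which gives the second bound.

If $\cA'$ is the event in (c), then $|\mathcal I_h|=1$. So \eqref{eq:H} and \eqref{eq:count} prove (c).

\emph{Step 4: the distance gained in excursions.} Put $\psi=\ell_U(Y_0,\cdot)$ and $h_k=2^{-k}h$. By \eqref{eq:vis}, $\psi$ maps the part of $O_{h_{k+1}}$ in any ball of radius $3h_k$ to a set of Lebesgue measure at most $Ch_k$.

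For each $t<1$, either $Y_t\in O_h$, or $Y_t\in O_{h_{k+1}}\setminus O_{h_k}$ for some $k\geq0$. In the second case $t$ lies in an $h_k$-excursion. Let $N_{k,i}$ be the number of $h_k$-excursions that meet $[T_i,T_i']$. The set $\psi(Y([T_i,T_i']))$ is an interval, and its length is therefore at most $Ch+C\sum_kh_kN_{k,i}$. Since $\sum_iN_{k,i}\le C(N_h+N_{h_k})$, it follows from \eqref{eq:count} that
\begin{equation}\label{eq:osc}
\E\sum_{i\le N_h}|\psi(Y_{T_i'})-\psi(Y_{T_i})|\le Ch(1+\cH).
\end{equation}

\emph{Step 5: replacing $\psi$ by a line integral.} On the open set $O'=\{\dist(\cdot,O_h)<\theta h/24\}$ define
\[
\tilde\psi(\zeta)=\inf\{\psi(y)+(1+2\theta)|\zeta-y|:\ y\in O_h,\ |\zeta-y|\le h/2\}.
\]
Comparison with a point of $O_h$ within $\theta h/24$ of $\zeta$ shows, by \eqref{eq:vis}, that only points with $|\zeta-y|<h/4$ matter in the infimum. So $\tilde\psi$ is locally $(1+2\theta)$-Lipschitz, and it equals $\psi$ on $O_h$.

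Let $\phi$ be a fixed even smooth mollifier, rescaled to have support in the ball of radius $\theta h/48$. It satisfies $\int|\nabla\phi|^2/\phi\le Ch^{-2}$. Put $\Xi_0=\mathbf 1_{O'}\nabla\tilde\psi$ and $\Xi=\phi*\Xi_0$. Then $|\Xi|\le1+2\theta$ and $|\nabla\Xi|\le C/h$. Near $\overline{O_h}$, the field $\Xi$ is the gradient of $\phi*\tilde\psi$, and this function is within $Ch$ of $\psi$ on $\overline{O_h}\cap U$. Consider
\[
\mathcal S_t=\int_0^t\Xi(Y)\cdot dY+\frac12\int_0^ta:\nabla\Xi(Y)\,ds .
\]
On each of the at most $N_h+1$ gaps between excursions, the increments of $\mathcal S$ and $\psi(Y)$ differ by at most $Ch$. By \eqref{eq:count}, the total increment of $\mathcal S$ over the excursions has expectation bounded in absolute value by
\[
C\,\E\int_{\mathcal I_h}(|v|+h^{-1})\,dt\le Ch(1+\cH).
\]
Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:line}
\E\psi(Y_1)\le\E\mathcal S_1+Ch(1+\cH).
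\end{equation}

\emph{Step 6: the entropy estimate.} Define a density and two vector fields on $\R^n$ by
\begin{gather*}
\varrho_t=\E\,\phi(\cdot-Y_t),\qquad
m_t=\E\big[\phi(\cdot-Y_t)v_t-\tfrac12(a_t-I)\nabla\phi(\cdot-Y_t)\big],\\
j_t=m_t-\tfrac12\nabla\varrho_t .
\end{gather*}
It\^o's formula gives $\partial_t\varrho=-\operatorname{div}j$. Since $\phi$ is even, $\E\mathcal S_1=\iint\Xi_0\cdot j$, the integral being over $[0,1]\times\R^n$. By the Cauchy--Schwarz inequality,
\[
\Big(\iint\frac{|m|^2}\varrho\Big)^{1/2}\le\sqrt\cH+\frac{C\eta}h,\qquad\iint\frac{|\nabla\varrho|^2}\varrho\le\frac C{h^2}.
\]
We have $|j|^2=|m|^2-j\cdot\nabla\varrho-\frac14|\nabla\varrho|^2$ and
\[
\iint j\cdot\nabla\log\varrho=\int\varrho_1\log\varrho_1-\int\varrho_0\log\varrho_0 .
\]
The last identity is justified by using $\log(\varrho+\delta)$ and letting $\delta\downarrow0$. Now $\int\varrho_0\log\varrho_0\le C+n\log(1/h)$. Also $-\int\varrho_1\log\varrho_1\le C+\frac n2\log(1+\cH)$, because the second moment of $\varrho_1$ about $Y_0$ is at most $C(1+\cH)$. Therefore
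\begin{align*}
\E\mathcal S_1&\le(1+2\theta)\Big(\iint\frac{|j|^2}\varrho\Big)^{1/2}\\
&\le(1+2\theta)\Big(\sqrt\cH+\frac{C\eta}h+C\sqrt{1+\log\frac{1+\cH}h}\,\Big).
\end{align*}

\emph{Step 7: conclusion.} Take $h=\theta'/\sqrt{1+\cH}$, with $\theta'\leq 1$ so small that $C\theta'\le\theta$ in \eqref{eq:line}. Then fix $\eta$ so small that $C\eta/\theta'\le\theta$ in the last display. We get
\[
\E_\Q\psi(Y_1)\le(1+7\theta)\sqrt\cH+C .
\]
If $\cA'$ is the event in (a), the left side is at least $l$, and \eqref{eq:H} gives (a).

For (b), apply (a) conditionally on each dyadic time interval, after Brownian scaling. The probability that $\cA$ occurs and some increment of generation $k$ has intrinsic length at least $c\,l\,2^{-k/4}$ is at most $C2^k\exp(-cl^22^{k/2})$. Summing over $k$ and using the continuity of $\psi(Y_t)$ gives (b).
\end{proof}

\section{Exits on subexponential time scales}\label{S:key}

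From now until Section \ref{S:examples} the assumptions of Theorem \ref{thm:main} are in force. Fix $\nu$ with $\nu_2/2<\nu<1-\nu_1/2$, and let $T_\e=\lceil\exp(\e^{-\nu})\rceil$.

\begin{proposition}\label{prop:key}
Let $x\in D$, let $Z\subset\partial D$ be closed, and let $0<s<\inf_Z\tilde V_D(x,\cdot)$. There is $\rho>0$ such that, for small $\e$ and all $x'\in\{x\}\cup B(x_*,\rho)$,
\[
\Pro_{x'}(X(\tau)\in Z,\ \tau\le T_\e)\le e^{-s/\e}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of constants.} Fix $s_1$ with $s<s_1<\inf_Z\tilde V_D(x,\cdot)$. By (F5) and \eqref{eq:Vtilde}, for all small $\theta\in(0,1/2)$,
\begin{equation}\label{eq:far}
V_D(x,z)\ge s_1\qquad\text{if }z\in D\text{ and }\dist(z,Z)\le2\theta .
\end{equation}
We fix such a $\theta$. A further smallness condition, depending only on $s$, $s_1$ and $g$, appears in Step 5.

There is a compact set $\mathcal P\subset C([0,2]:E)$ with the following property. For every $\eta_1>0$, if $\rho$ and then $\e$ are small enough,
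\begin{equation}\label{eq:tight}
\Pro_{x'}\big(\dist(X(k+\cdot),\mathcal P)\ge\eta_1\big)\le e^{-(s+1)/\e},\qquad k=0,1,2,\dots
\end{equation}
To construct it, choose $R_0>|x|_E\vee|x_*|_E$ by (F1) with $M=s+2$. Among paths on $[0,3]$ of action at most $s+2$, take the restrictions to $[0,2]$ of those starting at $x$ or $x_*$. Add the restrictions to $[1,3]$, shifted in time, of those starting in $B_{R_0}$. The closure $\mathcal P$ is compact by (F4). The bound \eqref{eq:tight} follows from (F1), (F3), the Markov property, and Lipschitz dependence on the initial point.

Let $\cK\subset E$ be a compact set containing all values of paths in $\mathcal P$ and the set
\[
\{V(x,\cdot)\le(1+16\kappa_1^2/\kappa_0^2)s_1\}.
\]
Choose $R$ with $\cK\subset B_{R-2}$, and let $\cN$ be the $\delta_1$-neighborhood of $\cK$, where $\delta_1<\theta$. Apply Proposition \ref{prop:red} with tolerance $\delta_1$, and with $n\ge3$ so large that $|Qz|_H\le\delta_1$ on $\cK$. By part (ii), $|p_t(z)-z|_H\le(5+4\sqrt L)\delta_1$ on $\cN$. The topologies of $H$ and $E$ agree on $\cK$. So, if $\delta_1$ was chosen small enough,
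\begin{equation}\label{eq:fiber}
z,z'\in\cN,\quad|p_t(z)-p_{t'}(z')|\le\delta_1\quad\Longrightarrow\quad|z-z'|_E\le\theta .
\end{equation}

Let $\eta\le\theta$ be given by Theorem \ref{thm:gauss} for $n$ and $\theta$. By Proposition \ref{prop:red}(iii), there are $\eta_2<\theta$, $\Delta\le t_0$ and a measurable map $z\mapsto\ba(z)$ with the following properties. The map takes finitely many values, each a symmetric matrix with spectrum in $[\kappa_0^2/4,4\kappa_1^2]$, and
\begin{equation}\label{eq:freeze}
\big|\ba(z)^{-1/2}\sigma_t(z')\sigma_t(z')^*\ba(z)^{-1/2}-I\big|\le\eta
\end{equation}
whenever $z\in\cN$, $|z'-z|_E\le\eta_2$ and $t\le\Delta$. Let $\ell_\ba$ be the intrinsic distance in $U$ for the norm $|v|_\ba=|\ba^{-1/2}v|$.

Decrease $\Delta$ so that $2\kappa_1\sqrt{2s_1\Delta}\le\delta_1$ and so that paths in $\mathcal P$ oscillate by less than $\eta_2/2$ in time $\Delta$. Use \eqref{eq:tight} with $\eta_1=\min\{\delta_1,\eta_2/4\}$. Then there is an event $\Omega_0$, of probability at least $1-(T_\e+1)e^{-(s+1)/\e}$, on which
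\[
X(t)\in\cN,\qquad|X(t)-X(t')|_E\le\eta_2\qquad\text{for }t,t'\le T_\e,\ |t-t'|\le\Delta .
\]

\emph{Step 2: lifting curves from $U$ to $D$.} For $z\in D\cap B_R$ put
\[
W(z)=\min\big\{s_1,\ \inf\{V_D(x,z_1):z_1\in D,\ p_0(z_1)=p_0(z)\}\big\}.
\]
We claim that, with $C_0$ depending only on $g$,
\begin{equation}\label{eq:lift}
W(z')\le W(z)+\frac{1+C_0\theta}{2\Delta}\,\ell_{\ba(z)}\big(p_\Delta(z),p_0(z')\big)^2,\qquad z,z'\in D\cap\cN .
\end{equation}
We may assume that $W(z)<s_1$ and that the intrinsic distance is less than $\sqrt{2s_1\Delta}$. Take $z_1$ with $p_0(z_1)=p_0(z)$ and $V_D(x,z_1)<s_1$. Take a polygonal curve $\gamma:[0,\Delta]\to U$ from $p_\Delta(z)=p_\Delta(z_1)$ to $p_0(z')$, of constant speed and length $l<\sqrt{2s_1\Delta}$ for $|\cdot|_{\ba(z)}$. Solve the controlled equation from $z_1$ with the feedback
\[
u(t)=\sigma^*(\sigma\sigma^*)^{-1}\dot\gamma(t),\qquad\sigma=\sigma_{\Delta-t}(\varphi(t)).
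\]
The feedback is Lipschitz in $\varphi$ on $B_R$, and $|u|_H\le4\kappa_1l/(\kappa_0\Delta)$. So the action is at most $16\kappa_1^2s_1/\kappa_0^2$. It follows that $\varphi$ stays in $\cK$ and exists on $[0,\Delta]$.

By Proposition \ref{prop:red}(iv), $p_{\Delta-t}(\varphi(t))=\gamma(t)\in U$. Hence $\varphi$ stays in $D$, and $p_0(\varphi(\Delta))=p_0(z')$. Since $|\gamma(t)-p_\Delta(z)|\le\delta_1$, \eqref{eq:fiber} gives $|\varphi(t)-z|_E\le\theta$. By Proposition \ref{prop:red}(ii) and Assumption \ref{as:g}, $|\sigma-\sigma_0(z)|$ is then at most $\theta$ times a constant depending only on $g$. With \eqref{eq:freeze} this yields $|u|_H^2\le(1+C_0\theta)l^2/\Delta^2$. Optimizing over $z_1$ and $\gamma$ proves \eqref{eq:lift}.

We have $W(\Phi_tx)=0$ for all $t\geq0$, and $p_\Delta(\Phi_tx)\to p_0(x_*)\in U$. By \eqref{eq:lift}, we can therefore fix $\rho$ so small that $W\le\theta$ on $B(x_*,\rho)$. Let $\Sigma$ be given by Assumption \ref{as:thin} for $R$, $\rho$ and $\Delta$.

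\emph{Step 3: estimates for one time step.} Choose $\delta>0$ with $\nu_1/2+\nu+(2n+2)\delta<1$, and put
\[
r=\e^{1/2-\delta},\qquad r'=\e^{1/2+\delta}.
\]
Write $X_j=X(j\Delta)$ and $\ba_j=\ba(X_j)$. Let $\cA_j$ be the event that $X_j\in\cN$ and that, during $[j\Delta,(j+1)\Delta]$, the process stays in $D$ and within $\eta_2$ of $X_j$. On $\cA_j$ the curve
\[
M_j(t)=p_{\Delta-t}(X(j\Delta+t)),\qquad0\le t\le\Delta,
\]
lies in $U$. Put
\[
d_j=\ell_{\ba_j}(M_j(0),M_j(\Delta)),\qquad e_j=|X_{j+1}-\Phi_\Delta X_j|_E .
\]

Given $\mathcal F_{j\Delta}$, Theorem \ref{thm:gauss} applies to $Y_t=(\e\Delta\ba_j)^{-1/2}M_j(\Delta t)$ for small $\e$. This follows from \eqref{eq:freeze} and Proposition \ref{prop:red}(iv). Take $h=\e^\delta$ there and undo the scaling. For each value $\ba$ we obtain a set $O_\ba\subset U$, any two points of which within Euclidean distance $cr'$ are within $\ell_\ba$-distance $r$.

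Call step $j$ \emph{regular} if $e_j\le r$, the curve $M_j$ has $\ell_{\ba_j}$-diameter at most $r$, and $M_j$ meets $O_{\ba_j}$. On $\cA_j$, Gronwall's inequality and (F2) give a Gaussian tail for $e_j/\sqrt\e$. Together with Theorem \ref{thm:gauss}(b),(c), this shows that $\cA_j$ occurs with an irregular step with conditional probability at most $Ce^{-cr^2/\e}$. Put
\[
q_j=e_j^2+r^2\mathbf 1_{\{j\text{ irregular}\}} .
\]
Using also Theorem \ref{thm:gauss}(a), we obtain
\begin{equation}\label{eq:mgf}
\E\Big[\mathbf 1_{\cA_j}e^{(1-2\theta)d_j^2/(2\Delta\e)}\ \Big|\ \mathcal F_{j\Delta}\Big]\le C,\qquad
\E\Big[\mathbf 1_{\cA_j}e^{cq_j/\e}\ \Big|\ \mathcal F_{j\Delta}\Big]\le C .
\end{equation}

\emph{Step 4: erasing loops.} Work on $\Omega_0\cap\{X(\tau)\in Z,\ \tau\le T_\e\}$. Let $m$ be the last index with $m\Delta<\tau$, so that $\cA_j$ holds for all $j<m$. Let $j_0\le m$ be the last index with $X_{j_0}\in B(x_*,\rho)$, or $0$ if there is none. Then $W(X_{j_0})\le\theta$.

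On the other hand, $W(X_m)=s_1$. Otherwise some $z_1\in\cK$ with $V_D(x,z_1)<s_1$ would satisfy $p_0(z_1)=p_0(X_m)$. Then \eqref{eq:fiber} would give $\dist(z_1,Z)\le2\theta$, contradicting \eqref{eq:far}.

Cover $\Sigma$ by $Cr^{-\nu_1}$ balls of radius $r$, and fix a grid in $\R^n$ whose cubes have diameter $cr'$. Call step $j<m$ \emph{critical} if it is regular and $\dist(X_j,\Sigma)\le r$. Give each critical step a label with three entries:
\begin{itemize}
\item the matrix $\ba_j$;
\item a ball of the cover whose center is within $2r$ of $X_j$;
\item a cube of the grid containing a point of $O_{\ba_j}$ visited by $M_j$.
\end{itemize}
Once the ball is given, $M_j$ is confined to a set of diameter $Cr$. So the number of possible labels is at most
\[
N_\e:=C\,r^{-\nu_1}(r/r')^n\le C\e^{-\nu_1/2-2n\delta}.
\]
By the choice of $\delta$,
\begin{equation}\label{eq:few}
N_\e r^2\to0,\qquad\e N_\e\log T_\e\to0 .
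\end{equation}
If $j\le j'$ are critical steps with the same label, then
\begin{equation}\label{eq:junction}
\ell_{\ba_j}\big(p_\Delta(X_j),p_0(X_{j'+1})\big)\le3r,\qquad|X_{j'+1}-\Phi_\Delta X_j|_E\le Cr .
\end{equation}

We now go from $j_0$ to $m$ by the following rule. If step $j$ is not critical, move to $j+1$ and put $j$ in a set $\cJ$. If it is critical, move to $j'+1$, where $j'<m$ is the last critical step with the same label. There are at most $N_\e$ moves of the second kind, so $\cJ$ is a union of at most $N_\e+1$ intervals. By \eqref{eq:lift}, \eqref{eq:few} and \eqref{eq:junction}, for small $\e$,
\begin{equation}\label{eq:cost}
\frac{1+C_0\theta}{2\Delta}\sum_{j\in\cJ}d_j^2\ge s_1-2\theta .
\end{equation}
Each $j\in\cJ$ is irregular or satisfies $\dist(X_j,\Sigma)>r$. Apply Assumption \ref{as:thin}(a) to the sequence of points $X_j$ visited by our rule, with the first one omitted. By \eqref{eq:few} and \eqref{eq:junction},
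\begin{equation}\label{eq:length}
r^2|\cJ|\le C_1\Big(1+\sum_{j\in\cJ}q_j\Big).
\end{equation}

\emph{Step 5: a union bound.} The number of possible sets $\cJ$ is at most $(2+T_\e/\Delta)^{2N_\e+2}$, which is $e^{o(1/\e)}$ by \eqref{eq:few}. Fix a deterministic $\cJ$. Consider the event that \eqref{eq:cost} and \eqref{eq:length} hold and that $\cA_j$ holds for all $j\in\cJ$.

Suppose first that $r^2|\cJ|\ge C_2$. By the second bound in \eqref{eq:mgf}, this event has probability at most
\[
C^{|\cJ|}\exp\big(-c\,(r^2|\cJ|/C_1-1)/\e\big).
\]
Since $r^2/\e\to\infty$, this is at most $e^{-(s+1)/\e}$ if the constant $C_2$ is large and $\e$ is small.

If $r^2|\cJ|<C_2$, then $C^{|\cJ|}=e^{o(1/\e)}$. By the first bound in \eqref{eq:mgf}, the probability is at most
\[
\exp\Big(-\frac1\e\Big[\frac{(1-2\theta)(s_1-2\theta)}{1+C_0\theta}-o(1)\Big]\Big).
\]
The fraction in brackets exceeds $s$ when $\theta$ is small. Summing over $\cJ$ and adding $\Pro_{x'}(\Omega_0^c)$ completes the proof.
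\end{proof}

\section{Proof of Theorem \ref{thm:main}: the large deviations principle}\label{S:proof}

We need two more lemmas. The first shows that $T_\e$ is long enough for the process either to exit or to return to $x_*$.

\begin{lemma}\label{lem:return}
For every $\rho>0$, small $\e$ and all $x\in D$,
\[
\Pro_x\big(\tau>T_\e,\ X(k)\notin B(x_*,\rho)\text{ for }k=1,\dots,T_\e\big)\le e^{-1/\e^2}.
\]
\end{lemma}

\begin{proof}
Choose $\rho'$ so that orbits from $B(x_*,\rho')$ stay in $B(x_*,\rho/2)$. By (F1), $X(1)$ lies in a fixed ball with probability at least $1/2$. If also $X(1)\in D$, take the chain of Assumption \ref{as:thin}(b) from $X(1)$ to $B(x_*,\rho')$, with $r=\Lambda\sqrt\e$. Add one exact step so that its total duration is an integer. By (F1) the chain lies in a ball that does not depend on $r$, and $\Lambda$ is the constant of Lemma \ref{lem:merge} for a slightly larger ball.

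Suppose the process is within $2r$ of $x_j$. By Lemma \ref{lem:merge}(b), it is within $2r$ of $x_{j+1}$ after time $t_j$ with probability at least $c$. So with probability at least $\exp(-C\e^{-\nu_2/2})$, by time $C\e^{-\nu_2/2}$ the process has either left $D$ or visited $B(x_*,\rho)$ at a positive integer time. Since $\nu>\nu_2/2$, repeated attempts give the claim.
\end{proof}

The second lemma is the lower bound argument of \cite[Section 7.2]{SS}, with Lemma \ref{lem:ext} in place of the separatrix hypothesis.

\begin{lemma}\label{lem:tube}
Let $x\in D$ and $y\in\partial D$ with $\tilde V_D(x,y)<\infty$, and let $\delta,\gamma>0$. There are $T,\rho>0$ such that, for small $\e$ and all $x'\in B(x,\rho)$,
\[
\Pro_{x'}\big(\tau\le T,\ X(\tau)\in B(y,\delta)\big)\ge e^{-(\tilde V_D(x,y)+\gamma)/\e}.
\]
\end{lemma}

\begin{proof}
Choose $t_1\in(0,1]$ with $\Phi_ty\in B(y,\delta/4)$ for $t\le t_1$. Next take $z\in D$ and $z'\notin\bar D$, both very close to $y$, with $V_D(x,z)<\tilde V_D(x,y)+\gamma/4$. Follow a nearly optimal path in $D$ from $x$ to $z$, and then the path of Lemma \ref{lem:merge}(a) from $z$ to $\Phi_{t_1}z'$. The second part stays in $B(y,\delta/2)$ and has action at most $\gamma/4$. By Lemma \ref{lem:ext} it ends outside $\bar D$.

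Every continuous path close enough to this concatenation exits $D$, and does so inside $B(y,\delta)$. Use the same control from $x'$ and apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The compactness of level sets follows from Section \ref{S:main}. Fix $\gamma\in(0,V_0)$. Apply Lemma \ref{lem:tube} from $x_*$ with $y$ a minimizer of $\tilde V_D(x_*,\cdot)$, and combine it with Lemma \ref{lem:return}. From every point of $D$, the process exits by time $T_\e+T$ with probability at least $\frac12e^{-(V_0+\gamma)/\e}$. Hence
\begin{equation}\label{eq:Etau}
\limsup_{\e\to0}\e\log\E_x\tau\le V_0 .
\end{equation}

For $\rho>0$ let
\[
m_\e=\sum_{k\ge1}\Pro_x\big(\tau>k,\ X(k)\in B(x_*,\rho)\big)\le\E_x\tau .
\]
If $\tau>T_\e$, let $k\ge0$ be the integer with $k+T_\e<\tau\le k+T_\e+1$. Either the process visits $B(x_*,\rho)$ at one of the times $k+1,\dots,k+T_\e$, and then exits within a further time $T_\e$, or it makes no such visit. By the Markov property and Lemma \ref{lem:return}, for closed $Z\subset\partial D$,
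\begin{align}
\Pro_x(X(\tau)\in Z)\le{}&\Pro_x(X(\tau)\in Z,\ \tau\le T_\e)\nonumber\\
&+m_\e\sup_{x'\in B(x_*,\rho)}\Pro_{x'}(X(\tau)\in Z,\ \tau\le T_\e)+(1+\E_x\tau)e^{-1/\e^2}.\label{eq:renew}
\end{align}
Apply Proposition \ref{prop:key} with base point $x$ to the first term, and with base point $x_*$ to the second. With \eqref{eq:Etau}, this proves the upper bound.

Now take $Z=\partial D$ in \eqref{eq:renew}. The left side equals one. The first and third terms tend to zero, by (F6), Proposition \ref{prop:key} and \eqref{eq:Etau}. Applying Proposition \ref{prop:key} to the second term gives
\begin{equation}\label{eq:visits}
m_\e\ge\tfrac12e^{(V_0-\gamma)/\e}
\end{equation}
for every small $\rho$, once $\e$ is small. Together with \eqref{eq:Etau}, this shows that $\e\log\E_x\tau\to V_0$.

For the lower bound, fix $y\in\partial D$ and $\delta>0$. At most $T+1$ integers $k$ satisfy $k<\tau\le k+T$. So
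\[
(T+1)\,\Pro_x(X(\tau)\in B(y,\delta))\ge m_\e\inf_{x'\in B(x_*,\rho)}\Pro_{x'}\big(\tau\le T,\ X(\tau)\in B(y,\delta)\big).
\]
By Lemma \ref{lem:tube} and \eqref{eq:visits}, this gives the lower bound with rate $\tilde V_D(x_*,y)-V_0$. Lemma \ref{lem:tube} applied from $x$ gives it with rate $\tilde V_D(x,y)$. The smaller of the two rates is $J_x(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}: two classes of equations}\label{S:examples}

For a sequence $(x_j)$ as in Assumption \ref{as:thin}(a), we write $e_j=|x_{j+1}-\Phi_\Delta x_j|_E$. It suffices to check part (b) of that assumption for small $r$.

\subsection{Scalar equations}

Assumption \ref{as:ext} holds by Lemma \ref{lem:ext}. Put
\[
\cE(z)=\int_0^L\Big(\tfrac12c_1(z')^2-\int_0^{z}f\Big)d\xi,\qquad\Gamma(z)=|Az+F(z)|_H .
\]
We use standard parabolic facts \cite{Henry}, with constants uniform on bounded subsets of $E$. For $t>0$, the map $\Phi_t$ takes values in the domain of $A$ and is Lipschitz from $E$ to $H^1$. For $z$ in the domain of $A$,
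\begin{gather}
\tfrac d{dt}\cE(\Phi_tz)=-\Gamma(\Phi_tz)^2,\qquad\Gamma(\Phi_tz)\le e^{Ct}\Gamma(z),\label{eq:grad}\\
|\cE(\tilde z)-\cE(z)|\le\Gamma(z)|\tilde z-z|_H+C|\tilde z-z|_{1}^2 .\label{eq:taylor}
\end{gather}

The next lemma contains a {\L}ojasiewicz--Simon inequality \cite{Simon}, which here can be proved by shooting.

\begin{lemma}\label{lem:loj}
There are finitely many equilibria $z_i$. There are $k\ge2$ and a finite union $\Sigma$ of $C^1$ arcs such that, for $z$ in the domain of $A$ and in a bounded subset of $H^1$,
\[
\dist(z,\Sigma)\le C\Gamma(z),\qquad\min_i|\cE(z)-\cE(z_i)|\le C\Gamma(z)^{1+1/k}.
\]
For $r\le1$, the set of such $z$ with $\Gamma(z)\le r$ is covered by $Cr^{1/k-1}$ balls of radius $r$.
\end{lemma}

\begin{proof}
Let $u_s$ solve $(c_1u')'+f(u)=0$ with $u(0)=0$ and $u'(0)=s$. The function $\chi(s)=u_s(L)$ is analytic on the open set of slopes for which $u_s$ exists on $[0,L]$. Its zeros correspond to equilibria. The equilibria are bounded by (F1), so the zeros form a compact subset of this open set. Thus $\chi$ vanishes identically on no component. It therefore has finitely many zeros $s_i$, all of order at most some $k\ge2$.

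Put $v_s(\xi)=u_s(\xi)-\chi(s)\xi/L$, and let $\Sigma$ consist of the $v_s$ with $s$ in small closed intervals about the $s_i$. For these $s$ we have $\Gamma(v_s)\le C|\chi(s)|$. Integrating the derivative of $\cE(v_s)$ from $s_i$ gives
\[
|\cE(v_s)-\cE(z_i)|\le C|s-s_i||\chi(s)|\le C|\chi(s)|^{1+1/k}.
\]

The claims are trivial when $\Gamma(z)$ is bounded below. If $\Gamma(z)$ is small, compactness shows that $z$ is $C^1$-close to some $z_i$. Put $s=z'(0)$. Gronwall's inequality for the ordinary differential equation gives $|z-u_s|_{C^1}\le C\Gamma(z)$. Hence
\[
|\chi(s)|\le C\Gamma(z),\qquad|z-v_s|_{C^1}\le C\Gamma(z),\qquad|s-s_i|\le C\Gamma(z)^{1/k}.
\]
With \eqref{eq:taylor}, these bounds give all the claims.
\end{proof}

We check part (a) with $\nu_1=1$. Put $y_j=\Phi_\Delta x_j$ and $\Gamma_j=\Gamma(\Phi_\Delta y_j)$. Then $|y_{j+1}-\Phi_\Delta y_j|_1\le Ce_j$. By \eqref{eq:grad} and \eqref{eq:taylor},
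\[
\cE(y_{j+1})\le\cE(y_j)-c\Gamma_j^2+C\Gamma_je_j+Ce_j^2 .
\]
Since $\cE(y_j)$ is bounded, $\sum\Gamma_j^2\le C(1+\sum e_j^2)$. By Lemma \ref{lem:loj}, $\dist(x_{j+2},\Sigma)\le C(\Gamma_j+e_j+e_{j+1})$, and (a) follows.

For part (b), consider the orbit of $x_0\in D\cap B_R$ for $t\ge1$. Whenever $\Gamma\in[\lambda,2\lambda)$, the energy lies in a fixed set of measure $C\lambda^{1+1/k}$ and decreases at rate at least $\lambda^2$. Such times therefore have measure at most $C\lambda^{1/k-1}$. Summing over $\lambda=2^lr$, the time spent with $\Gamma\ge r$ is at most $Cr^{1/k-1}$.

By \eqref{eq:grad}, all but $Cr^{1/k-1}$ of the points $\Phi_jx_0$, $j\in\mathbb N$, satisfy $\Gamma\le Cr$. By Lemma \ref{lem:loj}, these points lie in $Cr^{1/k-1}$ sets of diameter $r$. Consider the points up to the first one in $B(x_*,\rho)$. On arriving in one of these sets, jump to the last of the points that lies in the same set. This gives (b) with $\nu_2=1-1/k$, and $\nu_1+\nu_2<2$.

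\subsection{Hyperbolic saddles and limit cycles}

Let $\Sigma=K=\bigcup_iK_i$, so that we may take $\nu_1=1$. We first show that there are $\rho_1>0$ and a multiple $T=l\Delta$ of $\Delta$ such that
\begin{equation}\label{eq:three}
\dist(\Phi_Tz,K)\le\tfrac14\big(\dist(z,K)+\dist(\Phi_{2T}z,K)\big)\qquad\text{if }\dist(z,K)<\rho_1 .
\end{equation}
Write $z=z_0+h$, with $z_0$ a nearest point of $K$. Split $h=h^s+h^u+h^c$ into stable, unstable and tangential parts for the linearized flow. For fixed $t$ we have $\Phi_tz=\Phi_tz_0+D\Phi_th+o(|h|)$. So up to an error $o(|h|)$, the distance $\dist(\Phi_tz,K)$ is comparable to $|D\Phi_th^s|+|D\Phi_th^u|$, with constants independent of $t$. Hyperbolicity gives
\[
|D\Phi_Th^s|\le Ce^{-cT}|h|,\qquad|D\Phi_Th^u|\le Ce^{-cT}|D\Phi_{2T}h^u| .
\]
Taking $T$ large and then $\rho_1$ small proves \eqref{eq:three}.

Next we claim that there are $\eta_0>0$ and $N_0$ with the following property. If a sequence in $(D\cap B_R)\setminus B(x_*,\rho)$ has $\sum e_j^2\le\eta_0$, then at most $N_0$ of its points satisfy $\dist(x_j,K)\ge\rho_1$.

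Suppose not. Then there are sequences with $\sum e_j^2\to0$ and more and more such points. The points $x_j$, $j\geq1$, approach the precompact set $\Phi_\Delta B_R$. So we can select indices $j<j'$, with $j'-j\to\infty$, such that $x_j$ and $x_{j'}$ converge to the same $z\in\bar D$. This point satisfies $z\notin K$ and $z\ne x_*$. By Lemma \ref{lem:merge}(a),
\[
V(\Phi_\Delta x_{i-1},\Phi_\Delta x_i)\le Ce_{i-1}^2 .
\]
Sum this over $j+k\le i<j'$ and use (F5). We get $V(\Phi_{k\Delta}z,z)=0$ for every $k\ge1$. Also $V(z,\Phi_{k\Delta}z)=0$. By (F5) again, $z$ is equivalent to one of its $\omega$-limit points. If $z\in\partial D$, this forces $z\in K$. If $z\in D$, it forces $z=x_*$ by (F6). Both are contradictions, so the claim holds.

Let $\delta_j=\dist(x_j,K)$, and suppose that $\sum e_j^2\le\eta_0$. By the claim and \eqref{eq:three}, all but $N_0+2l$ indices satisfy
\begin{equation}\label{eq:threeseq}
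\delta_j\le\tfrac14(\delta_{j-l}+\delta_{j+l})+C\sum_{i=j-l}^{j+l-1}e_i .
\end{equation}
Taking $\ell^2$ norms gives $\sum\delta_j^2\le C$. A general sequence can be cut into at most $1+\eta_0^{-1}\sum e_j^2$ blocks of this kind. This proves (a).

For (b), apply \eqref{eq:threeseq} with $\Delta=1$ to the exact orbit $\Phi_jx_0$, up to its first entry into $B(x_*,\rho)$. The exceptional indices divide the orbit into a bounded number of runs. In each run, $\delta_j$ decays exponentially with the distance from the ends. So, apart from $C\log(1/r)$ indices at each end, the run stays within $r$ of a single $K_i$. Replace this middle part by a piece of $K_i$ of bounded duration, at least $1$, with a jump of size at most $r$ at each end. The resulting chain has $C\log(1/r)$ steps, so (b) holds with $\nu_2=1/2$. This completes the proof of Theorem \ref{thm:examples}.\qed

\appendix
\section{Proof of Proposition \ref{prop:red}}\label{App}

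Throughout this appendix $F$ and $\Phi_t$ refer to the equation with cutoff. Thus $F:H\to H$ is bounded and Lipschitz. As a map from $E$ to $H$ it is $C^4$, with
\[
|D^kF(z)(h_1,\dots,h_k)|_H\le C|h_1|_H|h_2|_E\cdots|h_k|_E .
\]
Let $\beta=3/5$ and $\cV=H^\beta\subset E$. The variational equations and the singular Gronwall inequality \cite{Henry} give $\omega,C>0$, independent of $z$, such that
\begin{equation}\label{eq:A1}
|D^k\Phi_t(z)|_{\cV^k\to\cV}\le Ce^{k\omega t}\quad(1\le k\le3),\qquad
|D\Phi_t(z)h|_\beta\le Ct^{-\beta/2}e^{\omega t}|h|_H .
\end{equation}
For $t\le2$ they also give
\begin{gather}
|D\Phi_t(z)h|_H\le Ct^{-\beta/2}|h|_{-\beta},\qquad|D\Phi_t(z)h|_\beta\le Ct^{-\beta}|h|_{-\beta},\nonumber\\
|D^2\Phi_t(z)(h,h')|_\beta\le C|h|_{-\beta}|h'|_{-\beta}\int_0^t(t-s)^{-\beta/2}s^{-3\beta/2}ds .\label{eq:A2}
\end{gather}
The integral converges because $3\beta/2<1$.

\emph{The foliation.} Since $\alpha_k\asymp k^2$, there are infinitely many $n$ with $\lambda:=(\alpha_{n+1}-\alpha_n)/2\ge cn$. Take such an $n$, large, and let $\mu=\alpha_n+\lambda$. Write $C_{\mu'}(\mathcal X)$ for the space of continuous $\mathcal X$-valued functions on $[0,\infty)$ with finite norm $\sup_te^{\mu't}|y(t)|_{\mathcal X}$. Put
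\[
\mathcal Gh(t)=\int_0^tS(t-s)Qh(s)\,ds-\int_t^\infty S(t-s)Ph(s)\,ds .
\]
Let $\mu'\in[\mu-\lambda/2,\mu]$. After multiplication by $e^{\mu'(t-s)}$, the kernel of $\mathcal G$ has norm at most $e^{-\lambda|t-s|/2}$ on $H$. From $H$ to $\cV$ its norm is at most $C(n^\beta+|t-s|^{-\beta/2})e^{-\lambda|t-s|/2}$. So $\mathcal G$ maps $C_{\mu'}(H)$ to itself with norm at most $4/\lambda$, and to $C_{\mu'}(\cV)$ with a norm that tends to zero as $n\to\infty$.

For $z\in H$, the equation
\begin{equation}\label{eq:LP}
y=-S(\cdot)Qz+\mathcal G\big[F(\Phi_\cdot z+y)-F(\Phi_\cdot z)\big]
\end{equation}
therefore has a unique solution in $C_\mu(H)$, of norm at most $2|Qz|_H$. If $z\in\cV$, the same holds in $C_\mu(\cV)$, with norm at most $2|z|_\beta$. Put $\pi(z)=z+y(0)\in PH$.

By variation of constants, $\pi(z)$ is the unique $\zeta\in PH$ with $|\Phi_t\zeta-\Phi_tz|_H=O(e^{-\mu t})$. So $\pi(z)=\pi(z')$ if and only if $|\Phi_tz-\Phi_tz'|_H=O(e^{-\mu t})$, and this relation is preserved by the semiflow. Since $\Phi_1:H\to E$ is Lipschitz, $z\in\hat D$ if and only if $\pi(z)\in U$.

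\emph{Smoothness.} Consider \eqref{eq:LP} on $[0,T]$, with the second integral in $\mathcal G$ stopped at $T$. By the implicit function theorem, its solution $y^T$ is a $C^3$ function of $z\in\cV$. For $1\le k\le3$,
\[
D^ky^T=-\mathbf 1_{\{k=1\}}S(\cdot)Q+\mathcal G\big[DF(\Phi_\cdot z+y^T)D^ky^T+\mathcal R_k\big].
\]
Each term of $\mathcal R_k$ contains either a factor $D^ly^T$ with $1\le l<k$, or a difference $D^iF(\Phi_\cdot z+y^T)-D^iF(\Phi_\cdot z)$ with $i\le3$. Such a difference is $O(|y^T|_\beta)$, because $f\in C^4$. The remaining factors are controlled by \eqref{eq:A1}. Since $3\omega\le\lambda/2$, induction shows that $D^ky^T$ is bounded in $C_{\mu-k\omega}(\cV)$, uniformly in $T$ and in $z$ in bounded subsets of $\cV$.

Comparing the two equations in $C_{\mu-\omega}(H)$ gives $|y^T(0)-y(0)|_H\le Ce^{-\omega T}|z|_H$. By interpolation, $z+y^T(0)\to\pi(z)$ in $C^2$ on bounded subsets of $\cV$. So $\pi$ is $C^2$ on $\cV$, with derivatives bounded on bounded sets.

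We also need an estimate that is uniform in $n$. By the second bound in \eqref{eq:A1},
\[
|\mathcal R_1(t)h|_H\le C|y^T(t)|_H|D\Phi_t(z)h|_\beta\le C|z|_H\,t^{-\beta/2}e^{-(\mu-\omega)t}|h|_H .
\]
So $\mathcal G\mathcal R_1h$ has norm at most $C\lambda^{\beta/2-1}|z|_H|h|_H$ in $C_{\mu-\omega}(H)$. Hence $Dy^Th$ has norm at most $C(1+|z|_H)|h|_H$ there. Apply $P$ to the equation for $Dy^T$ at $t=0$, and let $T\to\infty$. We obtain
\begin{equation}\label{eq:A3}
|D\pi(z)-P|_{H\to H}\le C\lambda^{\beta/2-1}(1+|z|_H),
\end{equation}
with $C$ independent of $n$.

\emph{Properties (i)--(iii).} Define $p_t=\pi\circ\Phi_{t_0+t}$. Property (i) follows from the description of $\pi$. For $z\in B_R$ and $s\le2t_0$ we have
\begin{gather*}
|Q\Phi_sz|_H\le|Qz|_H+Cs,\qquad|P(\Phi_sz-z)|_H\le C_ns,\\
|P(D\Phi_s(z)-I)|_{H\to H}\le C_ns .
\end{gather*}
Combine these with $|\pi(z)-z|_H\le2|Qz|_H$ and \eqref{eq:A3}. Taking first $n$ large and then $t_0$ small gives (ii).

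By \eqref{eq:A2}, for $z$ in any subset of $E$ that is bounded in $H$,
\begin{equation}\label{eq:A4}
|Dp_t(z)h|\le C|h|_{-\beta},\qquad|D^2p_t(z)(h,h')|\le C|h|_{-\beta}|h'|_{-\beta}.
\end{equation}
We also have $p_{t+s}=p_t\circ\Phi_s$, together with $|\Phi_sz-z|_{-\beta}\le Cs^{\beta/2}$ and $|D\Phi_s(z)h-h|_{-\beta}\le Cs^{\beta/2}|h|_H$. These give (iii).

\emph{Property (iv).} For $z\in P_mH$, differentiating $p_{t+s}=p_t\circ\Phi_s$ at $s=0$ gives
\[
\partial_tp_t(z)=Dp_t(z)(Az+F(z)).
\]
Apply the finite dimensional It\^o formula to $X^m=P_mX$, stopped when $X$ leaves $B_R$. With the derivatives of $p_{\Delta-t}$ evaluated at $X^m$,
\begin{align*}
d\,p_{\Delta-t}(X^m)={}&Dp_{\Delta-t}\big[P_mF(X)-F(X^m)\big]dt+\sqrt\e\,Dp_{\Delta-t}P_mG(X)\,dw\\
&+\frac\e2\sum_kD^2p_{\Delta-t}\big(P_mG(X)\mathbf e_k,P_mG(X)\mathbf e_k\big)\,dt .
\end{align*}
By \eqref{eq:A4}, the last sum is bounded by $C\kappa_1^2\sum_k\alpha_k^{-\beta}$, uniformly in $m$. This is finite because $2\beta>1$. As $m\to\infty$, the first term vanishes. By \eqref{eq:A4}, the left side and the stochastic integral converge. The remaining term therefore converges to an adapted process with Lipschitz constant at most $C\e$. This proves the first formula in (iv). The second is obtained in the same way, with no second order term.\qed

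\begin{thebibliography}{99}

\bibitem{BG} N. Berglund and B. Gentz, Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond, \emph{Electron. J. Probab.} 18 (2013), no. 24.

\bibitem{BGL} Z. Brze\'zniak, F. Gu and L. Li, Exit times and profiles for the one-dimensional stochastic Landau--Lifshitz--Gilbert equation, arXiv:2610.34823 (2026).

\bibitem{BDS} A. Budhiraja, P. Dupuis and M. Salins, Uniform large deviation principles for Banach space valued stochastic evolution equations, \emph{Trans. Amer. Math. Soc.} 372 (2019), 8363--8421.

\bibitem{CR} S. Cerrai and M. R\"ockner, Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term, \emph{Ann. Probab.} 32 (2004), 1100--1139.

\bibitem{CLL} S.-N. Chow, X.-B. Lin and K. Lu, Smooth invariant foliations in infinite dimensional spaces, \emph{J. Differential Equations} 94 (1991), 266--291.

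\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Day} M. V. Day, Large deviations results for the exit problem with characteristic boundary, \emph{J. Math. Anal. Appl.} 147 (1990), 134--153.

\bibitem{FJ} W. G. Faris and G. Jona-Lasinio, Large fluctuations for a nonlinear heat equation with noise, \emph{J. Phys. A} 15 (1982), 3025--3055.

\bibitem{Fol} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156--163.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, second edition, Springer, 1998.

\bibitem{GSS} I. Gasteratos, M. Salins and K. Spiliopoulos, Uniform attraction and exit problems for stochastic damped wave equations, arXiv:2502.01783 (2025).

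\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Leo} C. L\'eonard, Girsanov theory under a finite entropy condition, in \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012, 429--465.

\bibitem{Oks} B. {\O}ksendal, Projection estimates for harmonic measure, \emph{Ark. Mat.} 21 (1983), 191--203.

\bibitem{PS} E. Pardoux and B. Samegni-Kepgnou, Large deviations of the exit measure through a characteristic boundary for a Poisson driven SDE, \emph{ESAIM Probab. Stat.} 24 (2020), 148--185.

\bibitem{SS} M. Salins and K. Spiliopoulos, Metastability and exit problems for systems of stochastic reaction-diffusion equations, \emph{Ann. Probab.} 49 (2021), 2317--2370; arXiv:1903.06038.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

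\end{thebibliography}
\end{document}
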